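\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\pfend}{\hfill\rule{1.2ex}{1.2ex}\bigskip}

\begin{document}
\title[Unbounded sets with the fixed point property in $L^p$]
{A note on unbounded convex sets with the fixed point property in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ray, no unbounded closed convex subset of a Hilbert space has
the fixed point property for nonexpansive maps. We show that $L^p[0,1]$, with
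its usual norm, contains such a set for every $p\neq2$. The construction also
yields a converse of Ray's theorem: it holds in $L^2([0,1];X)$ only if $X$ is a
Hilbert space.
\end{abstract}
\maketitle

Ray \cite{Ray} proved that a closed convex subset of a Hilbert space has the
fixed point property for nonexpansive maps only if it is bounded. (The
terminology is recalled below.) A short proof is due to Sine \cite{Sine}, and
Dom\'{\i}nguez Benavides \cite{DB} obtained the same conclusion in $c_0$. For a
long time it was not known whether any Banach space contains an unbounded closed
convex set with the fixed point property, see \cite[Question XV]{Kirk15}.
Recently Jap\'on and Laguna-Ricart \cite{JL} found such a set in $\R\oplus l^2$
under an equivalent norm, which is tilted so that a localization theorem of Kirk
and Ray \cite{KR} applies. Being separable, their space embeds isometrically
into $C[0,1]$ and $L^\infty[0,1]$. But this does not decide the case of the
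closest classical relatives of Hilbert space, the spaces $L^p[0,1]$ with
$1\leq p<\infty$, $p\neq2$, under their usual norms.

Here we show that Ray's theorem is false in each of these spaces. More
generally, it holds in a Bochner space $L^p([0,1];X)$ if and only if this space
is a Hilbert space (Corollary \ref{cor_main}). For $1<p<\infty$ our set is
symmetric and has interior points. Behind its fixed point property lies the
classical fact that the span of a sequence of independent Gaussian variables is
not contractively complemented in $L^p$, $p\neq2$. We use this to show that a
fixed point free map would have to translate certain boundary points of the set,
up to small errors, by one and the same nonzero vector, and that the set leaves
no room for this. For $p=1$ we use skewed stable variables and an argument which
is closer to \cite{JL}.\medskip

A map $T:C\to C$ on a subset $C$ of a Banach space $X$ is {\em nonexpansive} if
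$\norm{Tx-Ty}\leq\norm{x-y}$ for all $x,y\in C$. The set $C$ has the {\em fixed
point property} if every such map has a fixed point. As is customary, the space
$X$ is said to have the fixed point property if all its nonempty {\em bounded}
closed convex subsets have it. We say that $X$ has {\em Ray's property} if none
of its unbounded closed convex subsets has the fixed point property. Ray's
property is an isometric invariant which passes to closed subspaces.

Two results on bounded sets will be needed. First, $L^p(\mu;F)$ has the fixed
point property if $1<p<\infty$ and $F$ is a finite dimensional normed space.
Indeed, by Smith and Turett \cite{ST} this reflexive space inherits normal
structure from $F$, and by Kirk \cite{Kirk65} reflexive spaces with normal
structure have the fixed point property. (For $F=\R$ uniform convexity is
enough.) Second, reflexive subspaces of $L^1[0,1]$ have the fixed point property
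by a theorem of Maurey \cite{Mau}.\medskip

Some notation: Scalars are real; a complex space is regarded as a real one. The
dual of $X$ is $X'$, and $h\in X'$ {\em norms} $x\in X$ if $\norm{h}\leq1$ and
$\pair{h}{x}=\norm{x}$. The exponent conjugate to $r$ is $r'$. Norms of finite
dimensional spaces are written $|\cdot|$, and $\EE$ denotes expectation.

Let $V$ be a finite dimensional normed space and $1<r<\infty$. The continuous
function
\[
D(\xi,\eta)=\frac{|\xi|^r}{r}+\frac{|\eta|^{r'}}{r'}-\pair{\eta}{\xi},
\qquad \xi\in V,\ \eta\in V',
\]
is nonnegative. It vanishes if and only if $\eta$ is a subgradient of
$|\cdot|^r/r$ at $\xi$, and then $\pair{\eta}{\xi}=|\xi|^r=|\eta|^{r'}$. We fix
an odd Borel map $J_{V,r}:V\to V'$ which selects such a subgradient, for
instance the one of least length in some Euclidean norm. For Lebesgue almost
every $\xi$ the subgradient is unique, and $J_{V,r}$ is continuous at every such
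$\xi$, see \cite[\S\S 24, 25]{Rock}. If $x\in L^r(\Omega;V)$ has norm one then
the composition $J_{V,r}x$ belongs to the dual space $L^{r'}(\Omega;V')$ and
norms $x$.\medskip

Our only source of information on a fixed point free map is the following
variant of a familiar argument.

\begin{lemma}\label{lem_res}
Let $X$ be a Banach space with the fixed point property, let $C\subset X$ be
closed and convex with $0\in C$, and let $T:C\to C$ be nonexpansive and without
fixed points. Then there are $x_n\in C$ with $\norm{x_n}\to\infty$ such that
\[
\pair{h}{Tz-z}\geq0
\]
whenever $z\in C$, $\norm{z}\leq\norm{x_n}/2$ and $h$ norms $x_n-z$.
\end{lemma}
\pf
Put $t_n=1/(n+1)$. By the contraction principle there is $x_n\in C$ with
$x_n=(1-t_n)Tx_n$. Suppose that a subsequence $(x_{n_k})$ is bounded. Then
$x_{n_k}-Tx_{n_k}\to0$, and so
\[
\{z\in C:\ \limsup_k\norm{z-x_{n_k}}\leq\limsup_k\norm{x_{n_k}}\}
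\]
is a bounded closed convex $T$-invariant set containing $0$. It would contain a
fixed point of $T$. Hence $\norm{x_n}\to\infty$.

For $z$ and $h$ as in the statement we have
\[
\pair{h}{x_n-(1-t_n)Tz}\leq(1-t_n)\norm{Tx_n-Tz}\leq(1-t_n)\pair{h}{x_n-z},
\]
that is, $t_n\pair{h}{x_n}\leq(1-t_n)\pair{h}{Tz-z}$. It remains to note that
$\pair{h}{x_n}=\norm{x_n-z}+\pair{h}{z}\geq\norm{x_n}-2\norm{z}\geq0$.
\pfend

The next lemma replaces uniform smoothness and uniform convexity, which the
Bochner spaces under consideration need not have. In the scalar case it follows
at once from the uniform convexity of $L^{r'}$.

\begin{lemma}\label{lem_slice}
Let $V$ be finite dimensional, $1<r<\infty$, $J=J_{V,r}$, and let $\Omega$ be a
probability space. Let $(x_n)$ be a normalized sequence in $L^r(\Omega;V)$ with
$\sup_n\EE|x_n|^{2r}<\infty$ whose laws converge to an absolutely continuous law
on $V$. If $h_n$ are in the unit ball of $L^{r'}(\Omega;V')$ and
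$\pair{h_n}{x_n}\to1$ then $\norm{h_n-Jx_n}\to0$.
\end{lemma}
\pf
We have $0\leq\EE D(x_n,h_n)\leq1-\pair{h_n}{x_n}\to0$. The laws of the pairs
$(x_n,h_n)$ are tight. If a subsequence of these pairs converges in law to
$(\xi,\eta)$ then $D(\xi,\eta)=0$ almost surely. The law of $\xi$ is absolutely
continuous. So, almost surely, $\eta=J\xi$ and $J$ is continuous at $\xi$. By
the continuous mapping theorem $h_n-Jx_n$ tends to $0$ in law along the
subsequence. It follows that the whole sequence $h_n-Jx_n$ tends to $0$ in
probability.

By Young's inequality there is $c=c(r)$ such that
$|\eta|^{r'}\leq c\,(D(\xi,\eta)+|\xi|^r)$ for all $\xi\in V$, $\eta\in V'$.
Hence the sequence $(|h_n|^{r'})$ is uniformly integrable, and so is
$(|Jx_n|^{r'})=(|x_n|^r)$. Therefore $\EE|h_n-Jx_n|^{r'}\to0$.
\pfend

We now set up the space in which the example lives. Fix $1<p<\infty$ and a
finite dimensional normed space $F\neq\{0\}$, and assume that
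\begin{equation}\label{eq_hyp}
p\neq2\quad\mbox{or}\quad F\mbox{ is not Euclidean.}
\end{equation}
The reader interested only in $L^p[0,1]$ should take $F=\R$. Let $\gamma$ be a
nondegenerate centered Gaussian measure on $F$ with
$\int|\xi|^p\,d\gamma(\xi)=1$. Equip $\Omega=F^{\N}$ with the product measure
$\PP=\gamma^{\otimes\N}$ and denote the coordinate maps by $G_n$. Put
\[
E=L^p(\Omega;F),\qquad E'=L^{p'}(\Omega;F'),\qquad J=J_{F,p}.
\]
Since $\Omega$ is a standard atomless probability space, $E$ is isometric to
$L^p([0,1];F)$.

For $a=(\alpha_n)\in l^2$ put $G(a)=\sum\alpha_nG_n$. This vector has the law of
$\norm{a}G_1$, and an orthogonal family in $l^2$ gives rise to an independent
family. In particular $G$ is a linear isometry from $l^2$ onto a closed subspace
$Y$ of $E$. For $\norm{a}=1$ the functional $f_a=JG(a)\in E'$ norms $G(a)$. It
has mean zero because $J$ is odd. As $G(b)-(a|b)G(a)$ is centered and
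independent of $G(a)$, we get
\begin{equation}\label{eq_fa}
\pair{f_a}{G(b)}=(a|b)\qquad\mbox{for all }b\in l^2,
\end{equation}
where $(\cdot|\cdot)$ is the scalar product of $l^2$.

Let $O$ be an orthogonal involution of $l^2$ and $(e_n)$ the unit vector basis.
The map $\omega\mapsto(G(Oe_n)(\omega))_n$ preserves $\PP$. Composition with it
is an isometric involution $\sigma_O$ both of $E$ and of $E'$. It preserves the
pairing between these spaces and satisfies $\sigma_OG(a)=G(Oa)$, whence
$\sigma_OY=Y$ and $\sigma_Of_a=f_{Oa}$. If $O_N$ tends strongly to the identity
of $l^2$ then $\sigma_{O_N}$ tends strongly to the identity of $E$ and of $E'$.
[By density it suffices to check this on bounded continuous functions of
finitely many $G_n$, and for these it follows from dominated convergence in
probability.]

Hypothesis (\ref{eq_hyp}) enters only through the following lemma.

\begin{lemma}\label{lem_clt}
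There is $\kappa>1$, depending only on $p$, $F$ and $\gamma$, with the following
property. If $(a_n)$ is orthonormal in $l^2$ and
\begin{equation}\label{eq_g}
g_N=\frac1{\sqrt N}\sum_{n=N+1}^{2N}f_{a_n}
\end{equation}
then $\norm{g_N}\to\kappa$, whereas the restriction of each $g_N$ to $Y$ has
norm one. Moreover $(g_N)$ has bounded moments of all orders and converges in
law to a nondegenerate Gaussian vector in $F'$.
\end{lemma}
\pf
The assertion on the restrictions follows from (\ref{eq_fa}). The pairs
$(G(a_n),f_{a_n})$ are independent copies of $(G_1,JG_1)$, which is centered and
has finite moments of all orders. Hence their normalized sums have bounded
moments of all orders. By the central limit theorem they converge in law to the
centered Gaussian vector $(\xi,\eta)$ in $F\times F'$ which has the covariance
of $(G_1,JG_1)$. Thus $\xi$ has law $\gamma$,
$\EE\pair{\eta}{\xi}=\EE|G_1|^p=1$, and
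\[
\norm{g_N}\to\kappa:=(\EE|\eta|^{p'})^{1/p'}.
\]
If $\eta$ were degenerate there would be $v\in F\setminus\{0\}$ with
$\pair{JG_1}{v}=0$ almost surely. The derivative of the locally Lipschitz
function $|\cdot|^p$ in the direction $v$ would then vanish almost everywhere.
So $|\cdot|^p$ would be constant on almost every line parallel to $v$, which is
absurd.

With $D$ formed for $V=F$ and $r=p$ we have
\[
0\leq\EE D(\xi,\eta)=\frac1p+\frac{\kappa^{p'}}{p'}-1
=\frac{\kappa^{p'}-1}{p'},
\]
hence $\kappa\geq1$. Suppose that $\kappa=1$. Then $\eta=J\xi$ almost surely, so
that $\eta=\EE(\eta\mid\xi)$. Since $(\xi,\eta)$ is Gaussian, this conditional
expectation equals $L\xi$ for a linear map $L:F\to F'$. Therefore
$|v|^p=\pair{Jv}{v}=\pair{Lv}{v}$ for almost all $v\in F$, and by continuity
$|v|^p=\pair{Lv}{v}$ for all $v$. This forces $p=2$ and $F$ to be Euclidean,
contrary to (\ref{eq_hyp}).
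\pfend

Choose a dense sequence $(\varphi_k)$ in the unit ball of $E'$ and put
\[
q(x)=\dist(x,Y),\qquad
\rho(x)=\sum_{k=1}^\infty2^{-k}|\pair{\varphi_k}{x}|\qquad(x\in E).
\]
Then $q$ is a seminorm, $\rho$ is a norm, and both are dominated by the norm of
$E$. A bounded sequence $(x_n)$ is weakly null if and only if $\rho(x_n)\to0$.

\begin{theorem}\label{thm_main}
Let $1<p<\infty$ and let $F\neq\{0\}$ be a finite dimensional normed space such
that (\ref{eq_hyp}) holds. Then
\[
C=\{x\in E:\ q(x)+\rho(x)\leq1\}
\]
is an unbounded closed convex subset of $E=L^p(\Omega;F)$ with the fixed point
property. It is symmetric and has nonempty interior.
\end{theorem}
\pf
The set $C$ is closed, convex and symmetric, and it contains the ball of radius
$1/2$ around $0$. It also contains the vectors $G_n/\rho(G_n)$. These are
unbounded because $(G_n)$ is normalized and weakly null.

Suppose that $T:C\to C$ is nonexpansive and has no fixed point, and take $(x_n)$
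from Lemma \ref{lem_res}. We are going to show that $T0=0$, which is the desired
contradiction. Put
\[
M=2\,\frac{\kappa+1}{\kappa-1}.
\]

We first determine the directions in which $(x_n)$ escapes. Since $q(x_n)\leq1$,
there are $b_n\in l^2$ with $\norm{x_n-G(b_n)}\leq2$. Since
$\norm{x_n}\to\infty$, we have $x_n/\norm{x_n}-G(b_n/\norm{b_n})\to0$. Since
$\rho(x_n)\leq1$, the sequence $(x_n/\norm{x_n})$ is weakly null. Hence
$(b_n/\norm{b_n})$ is weakly null in $l^2$. After passing to a subsequence we
obtain, by the Gram--Schmidt procedure, an orthonormal sequence $(a_n)$ in $l^2$
such that
\begin{equation}\label{eq_dir}
\Bigl\|\frac{x_n}{\norm{x_n}}-G(a_n)\Bigr\|\to0 .
\end{equation}
We claim that
\[
\varepsilon_n:=\max\Bigl(0,\ \sup\{\pair{f_{a_n}}{z-Tz}:\ z\in C,\
\norm{z}\leq M\}\Bigr)\to0 .
\]
To see this let $w_n\in C$ be arbitrary with $\norm{w_n}\leq M$, and let $h_n$
norm $x_n-w_n$. By (\ref{eq_dir}) we have $\pair{h_n}{G(a_n)}\to1$, so Lemma
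\ref{lem_slice} gives $\norm{h_n-f_{a_n}}\to0$. For large $n$ Lemma
\ref{lem_res} gives $\pair{h_n}{w_n-Tw_n}\leq0$. As
$\norm{w_n-Tw_n}\leq2M+\norm{T0}$, we get
$\limsup\pair{f_{a_n}}{w_n-Tw_n}\leq0$, which proves the claim.

Passing to a further subsequence we may assume that $\sum\varepsilon_n<\infty$.
Define $g_N$ by (\ref{eq_g}) and put $\delta_N=N^{-1/2}\sum_n\varepsilon_n$.
Then $\delta_N\to0$ and
\begin{equation}\label{eq_fejer}
\pair{g_N}{Tz}\geq\pair{g_N}{z}-\delta_N
\qquad\mbox{for all }z\in C\mbox{ with }\norm{z}\leq M.
\end{equation}

Next we construct the points of $C$ to which (\ref{eq_fejer}) will be applied.
Put
\[
H_N=J_{F',p'}\bigl(g_N/\norm{g_N}\bigr)\in E,
\]
so that $\norm{H_N}=1$ and $\pair{g_N}{H_N}=\norm{g_N}$. Let $O_N$ be the
orthogonal involution of $l^2$ which changes the signs of
$a_{N+1},\ldots,a_{2N}$ and fixes their orthogonal complement, and write
$\sigma_N=\sigma_{O_N}$. Then $O_N$, hence $\sigma_N$, tends strongly to the
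identity. Since $J$ and $J_{F',p'}$ are odd we have
\begin{equation}\label{eq_odd}
\sigma_Ng_N=-g_N,\qquad\sigma_NH_N=-H_N .
\end{equation}
Consequently $2\pair{h}{H_N}=\pair{h-\sigma_Nh}{H_N}\to0$ for every $h\in E'$.
Thus $(H_N)$ is weakly null, and by the same argument so is $(g_N)$.

The vectors $H_N$ stay away from $Y$. Indeed, for $y\in Y$ Lemma \ref{lem_clt}
yields
\[
\norm{g_N}=\pair{g_N}{y}+\pair{g_N}{H_N-y}
\leq\norm{y}+\norm{g_N}\,\norm{H_N-y}
\leq1+(1+\norm{g_N})\norm{H_N-y}.
\]
So for large $N$, and only these will be considered from now on,
\[
q(H_N)\geq\frac{\norm{g_N}-1}{\norm{g_N}+1}\geq\frac1M .
\]
Put
\[
\lambda_N=\frac1{q(H_N)+\rho(H_N)},\qquad z_N=\lambda_NH_N .
\]
Then $1/2\leq\lambda_N\leq M$, $z_N\in C$ and $\norm{z_N}\leq M$. The sequence
$(z_N)$ is weakly null and $q(z_N)+\rho(z_N)=1$, whence
\begin{equation}\label{eq_q}
\rho(z_N)\to0,\qquad q(z_N)\to1 .
\end{equation}

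Now we show that $T$ acts on these points asymptotically as a translation. Put
$u_N=(Tz_N-T0)/\lambda_N$. Then $\norm{u_N}\leq1$ because $T$ is nonexpansive,
and by (\ref{eq_fejer})
\[
\pair{g_N}{u_N}\geq
\frac{\pair{g_N}{z_N}-\delta_N-\pair{g_N}{T0}}{\lambda_N}
\geq\norm{g_N}-2\delta_N-2|\pair{g_N}{T0}| .
\]
The last two terms tend to $0$, so $\pair{g_N/\norm{g_N}}{u_N}\to1$. By Lemma
\ref{lem_clt} we may apply Lemma \ref{lem_slice} with $V=F'$ and $r=p'$ to the
sequence $(g_N/\norm{g_N})$. We obtain $\norm{u_N-H_N}\to0$ and therefore
\[
\norm{Tz_N-(z_N+T0)}\to0 .
\]
Since $Tz_N\in C$, it follows that
\begin{equation}\label{eq_in}
\limsup_N\,\bigl(q(z_N+T0)+\rho(z_N+T0)\bigr)\leq1 .
\end{equation}

It remains to estimate the left hand side of (\ref{eq_in}) from below. The
seminorm $q$ is invariant under $\sigma_N$. So (\ref{eq_odd}) gives
$q(z_N+T0)=q(z_N-\sigma_NT0)$, and
\[
2q(z_N)\leq q(z_N+T0)+q(z_N-T0)\leq2q(z_N+T0)+\norm{\sigma_NT0-T0}.
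\]
Together with (\ref{eq_q}) this shows that $\liminf q(z_N+T0)\geq1$ and
$\rho(z_N+T0)\to\rho(T0)$. Now (\ref{eq_in}) implies $1+\rho(T0)\leq1$. As
$\rho$ is a norm, $T0=0$.
\pfend

For $p=1$ a set with interior points is out of the question as far as this proof
is concerned, since $L^1[0,1]$ fails the fixed point property. We work in a
reflexive subspace instead. As in \cite{JL}, the point is that the functionals
which norm distant points of the set converge to a functional which is strictly
negative on all points of the set but one. In \cite{JL} this is arranged by the
choice of the norm. In $L^1$ it is produced by the skewness of a stable law.

Let $Z,Z_1,Z_2,\ldots$ be independent random variables on $[0,1]$ with
characteristic function
\[
\EE e^{isZ}=\exp\bigl(-|s|^{3/2}(1+i\sgn s)\bigr),\qquad s\in\R .
\]
This is a totally skewed stable law of index $3/2$. It has a density, is
integrable and has mean zero \cite[Ch.\ 1]{SaTa}. By Fourier inversion
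\begin{equation}\label{eq_sgn}
\EE\sgn Z=\frac2\pi\int_0^\infty\operatorname{Im}\EE e^{isZ}\,\frac{ds}{s}
=-\frac{4}{3\pi}\int_0^\infty e^{-u}\sin u\,\frac{du}{u}=-\frac13 .
\end{equation}

\begin{proposition}\label{prop_L1}
The set
\[
C=\Bigl\{\sum_{k=1}^\infty\alpha_k(Z_k+2^{-k}):\ (\alpha_k)\in l^{3/2},\
0\leq\alpha_k\leq1\mbox{ for all }k\Bigr\}
\]
is an unbounded closed convex subset of $L^1[0,1]$ with the fixed point
property.
\end{proposition}
\pf
If $a=(\alpha_k)$ is finitely supported and nonnegative then $\sum\alpha_kZ_k$
has the law of $\norm{a}_{3/2}Z$. If $a$ has arbitrary signs then
$\sum\alpha_kZ_k$ has the law of $\norm{a^+}_{3/2}Z_1-\norm{a^-}_{3/2}Z_2$. By
Jensen's inequality its norm therefore lies between
$\max(\norm{a^+}_{3/2},\norm{a^-}_{3/2})\norm{Z}_1$ and twice this number. So
$(Z_k)$ is equivalent to the unit vector basis of $l^{3/2}$, and the closed
linear span $W$ of the $Z_k$ and the constants is reflexive. The operator
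$S:l^{3/2}\to W$, $Sa=\sum\alpha_k(Z_k+2^{-k})$, is an isomorphic embedding
because $\sum\alpha_kZ_k=Sa-\EE Sa$. Hence $C$ is closed, convex and unbounded,
and $0\in C$.

Suppose that $T:C\to C$ is nonexpansive and has no fixed point. By Maurey's
theorem Lemma \ref{lem_res} applies in $W$. With $z=0$ it yields
$x_n=Sb_n\in C$ such that $\norm{b_n}_{3/2}\to\infty$ and
\begin{equation}\label{eq_pos}
\EE(\sgn x_n\cdot T0)\geq0 .
\end{equation}
Fix $m\in\N$, write $b_n=(\beta_{n,k})_k$, and for large $n$ put
\[
v_n=\Bigl(\sum_{k>m}\beta_{n,k}^{3/2}\Bigr)^{-2/3}\sum_{k>m}\beta_{n,k}Z_k .
\]
Then $v_n$ has the law of $Z$ and is independent of $Z_1,\ldots,Z_m$. Since
$0\leq\beta_{n,k}\leq1$, we have $x_n/\norm{b_n}_{3/2}-v_n\to0$ in $L^1$. Since
$Z\neq0$ almost surely, $\sgn x_n-\sgn v_n\to0$ in probability. By
(\ref{eq_sgn}) it follows that
\[
\EE(\sgn x_n\cdot u)\to-\tfrac13\,\EE u
\]
for every $u$ in the linear span of $1,Z_1,\ldots,Z_m$. As $m$ is arbitrary this
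holds for all $u\in W$. So (\ref{eq_pos}) gives $\EE T0\leq0$. But $T0=Sa$ with
$a\geq0$, and $\EE Sa=\sum2^{-k}\alpha_k$. Hence $T0=0$, a contradiction.
\pfend

Taken together the two constructions show that Ray's theorem marks off the
Hilbert spaces among all Bochner spaces with a nonatomic part.

\begin{corollary}\label{cor_main}
Let $X\neq\{0\}$ be a Banach space, $1\leq p\leq\infty$, and let $\mu$ be a
$\sigma$-finite measure which is not purely atomic. Then $L^p(\mu;X)$ has Ray's
property if and only if $p=2$ and $X$ is a Hilbert space.\\
In particular, $L^p[0,1]$ contains an unbounded closed convex set with the fixed
point property if and only if $p\neq2$.
\end{corollary}
\pf
If $p=2$ and $X$ is a Hilbert space this is Ray's theorem. For the converse note
that $L^p(\mu;X)$ contains an isometric copy of $L^p([0,1];F)$ for every finite
dimensional subspace $F$ of $X$. If $p\neq2$ take $\dim F=1$. Then Theorem
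\ref{thm_main} covers $1<p<\infty$, and Proposition \ref{prop_L1} covers $p=1$.
It also covers $p=\infty$ because $L^\infty[0,1]$ contains every separable space
isometrically. If $p=2$ and $X$ is not a Hilbert space then the parallelogram
law fails in some two dimensional $F\subset X$, and Theorem \ref{thm_main}
applies again.
\pfend

There is also a local version, in which no Bochner space appears.

\begin{corollary}\label{cor_ultra}
Let $X$ be an infinite dimensional Banach space. If an ultrapower of $X$ along a
free ultrafilter on $\N$ has Ray's property then $X$ has type $2-\varepsilon$
and cotype $2+\varepsilon$ for every $\varepsilon\in\,]0,1]$.
\end{corollary}
\pf
Otherwise, by the Maurey--Pisier theorem \cite{MP}, $l^p$ is finitely
representable in $X$ for some $p\in[1,\infty]\setminus\{2\}$. We may assume that
$p<\infty$ because $l^1$ is finitely representable in $l^\infty$. Then the
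separable space $L^p[0,1]$ is finitely representable in $X$ and so embeds
isometrically into the ultrapower. This contradicts Corollary \ref{cor_main}.
\pfend

Proposition \ref{prop_L1} carries over to many dual spaces. A normalized
sequence $(x_n)$ spans an {\em asymptotically isometric} copy of $l^1$ if
$\norm{\sum\alpha_nx_n}\geq\sum(1-\delta_n)|\alpha_n|$ for all
$(\alpha_n)\in l^1$ and a fixed null sequence $(\delta_n)$ in $[0,1[$. A Banach
space $W$ is {\em L-embedded} if $W''=W\oplus_1W_s$ for some subspace $W_s$.

\begin{corollary}\label{cor_dual}
If $X$ contains an asymptotically isometric copy of $l^1$ then $X'$ contains an
unbounded closed convex set with the fixed point property. This applies to every
nonreflexive closed subspace $X$ of an L-embedded Banach space.
\end{corollary}
\pf
By a theorem of Dilworth, Girardi and Hagler \cite{DGH} the dual of a space with
an asymptotically isometric copy of $l^1$ contains $L^1[0,1]$ isometrically. Now
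use Proposition \ref{prop_L1}. By a result of Pfitzner \cite{Pf} every
nonreflexive subspace of an L-embedded space contains an asymptotically
isometric copy of $l^1$.
\pfend

For example, the Hardy space $H^1$ and the predual $L^1/H^1_0$ of $H^\infty$ are
L-embedded \cite[IV.1]{HWW}, so Ray's theorem fails in $(H^1)'$ and in
$H^\infty$. Finally we point out that both of our constructions need a sequence
of independent nondegenerate identically distributed variables. They give no
information on purely atomic measures.

\end{document}
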